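\documentclass[a4paper,fontsize=10pt,parskip=half,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem*{ThmA}{Theorem~A}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Oo}{\operatorname{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}

\title{Principal blocks with two $p'$-character degrees:\\ a short proof}
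\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Giannelli, Rizo, Sambale and Schaeffer Fry showed that, for $p\ge5$, a finite group whose principal $p$-block has at most two character degrees prime to $p$ is $p$-solvable of $p$-length at most $2$. We give a shorter proof. It needs neither extensions of characters to automorphism groups of simple groups nor the classification of the blocks of groups of Lie type.
\end{abstract}

\section{Introduction}

For a finite group $G$ and a prime $p$, let $\Irr_{p'}(G)$ be the set of irreducible characters of degree prime to $p$. Thompson~\cite{Thompson} proved that $G$ has a normal $p$-complement when all of these characters are linear. Kazarin and Berkovich~\cite{KB} went on to allow one non-linear character. For $p\ge5$, Giannelli, Rizo and Schaeffer Fry~\cite{GRS} allowed any number of non-linear characters of one common degree, and showed that $G$ is then solvable of $p$-length at most $2$.

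By work of Isaacs and Smith~\cite{IS}, Thompson's hypothesis is only needed for the characters in the principal $p$-block $B_0(G)$. The corresponding block version of \cite{GRS} is due to Giannelli, Rizo, Sambale and Schaeffer Fry~\cite{GRSS}. Our purpose is to give a simpler proof of it.

\begin{ThmA}
Let $p\ge5$ be a prime, and let $G$ be a finite group such that at most two integers occur as degrees of characters in $\Irr_{p'}(B_0(G))$. Then $G$ is $p$-solvable, $G/\Oo_{p'}(G)$ is solvable, and $\Oo^{pp'pp'}(G)=1$.
\end{ThmA}

Here $\Oo^{pp'}(G)=\Oo^{p'}(\Oo^p(G))$, and longer strings are read in the same way. As in \cite{GRS,GRSS}, we rule out a non-abelian chief factor $S^t$ by comparing two characters $\alpha$ and $\beta$ of the simple group $S$. In \cite{GRSS} one of them must extend to the principal block of every almost simple group with socle $S$, a kind of requirement that remains an obstacle in related problems (see \cite{LMNT}). That proof uses tensor induction, a separate argument for $P\Omega_8^+(q)$, the block distribution in each family of groups of Lie type, four tables of unipotent characters, and the main theorem and constructions of \cite{GRS}.

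Two observations let us avoid all of this. First, the non-linear $p'$-degree $d$ does not have to be computed. It is enough to know that
\[\alpha(1)^t\mid d\mid\beta(1)^t\,|\Out(S)|^t\,t!.\]
No $t$-th power of a prime divides $t!$, so this forces $\alpha(1)\mid\beta(1)|\Out(S)|$. Second, a classical criterion recognizes $\Irr_{p'}(B_0(G))$ by a character sum that is compatible with both ordinary and Lusztig induction. In characteristic $r\ne p$ it gives a character $\alpha$ whose degree has a large $r$-part, by induction from a parabolic subgroup that is minimal among those of $p'$-index.

We quote no result of \cite{GRS} or \cite{GRSS}, but we follow their outline. Lemma~\ref{length} and its proof come from \cite{GRS}, and other borrowed ideas are credited where they occur. We still rely on the classification of finite simple groups, on standard Deligne--Lusztig theory including the unipotent character degrees, and on the Atlas for fifteen sporadic groups. Section~2 reduces Theorem~A to Proposition~\ref{simple}, which is proved in Sections~3 and~4.

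\section{Reduction to simple groups}

From now on $p\ge5$. Let $S$ be a non-abelian simple group. We call $\theta\in\Irr_{p'}(S)$ \emph{admissible} if $\theta\ne1_S$, the stabilizer of $\theta$ in $\Aut(S)$ has $p'$-index, and, in case $p$ divides $|S|$, the character $\theta$ lies in $B_0(S)$.

\begin{Prop}\label{simple}
For every non-abelian simple group $S$ there are admissible $\alpha,\beta\in\Irr(S)$, a subgroup $S\le A\unlhd\Aut(S)$ with $A/S$ abelian, and $\tilde\beta\in\Irr(A)$ over $\beta$, such that
\[\alpha(1)\nmid\tilde\beta(1)\,|\Aut(S):A|.\]
\end{Prop}

Except for groups of Lie type in characteristic $p$, we shall take $A=S$. The condition then reads
\begin{equation}\label{goal}
\alpha(1)\nmid\beta(1)\,|\Out(S)|.
\end{equation}

Let $G_\reg$ be the set of $p$-regular elements of a finite group $G$. For a generalized character $\psi$ of $G$ put
\[\sigma(\psi)=\sum_{x\in G_\reg}\psi(x).\]
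This is a rational integer, being a Galois-invariant algebraic integer. Frobenius reciprocity gives
\begin{equation}\label{ind}
\sigma(\theta^G)=|G:H|\,\sigma(\theta)
\end{equation}
for characters $\theta$ of $H\le G$. Letting a Sylow $p$-subgroup $P$ act on $G_\reg$ by conjugation, we get
\begin{equation}\label{cong}
\sigma(\psi)\equiv\sum_{x\in\C_G(P)_\reg}\psi(x)\pmod p.
\end{equation}
As $\C_G(P)$ is the direct product of $\Z(P)$ and a $p'$-group, $\sigma(1_G)\equiv|\C_G(P)_\reg|\not\equiv0\pmod p$. The next lemma is classical; compare \cite[Chapter~3]{Navarro} and Murai's work \cite{Murai} on induction and height zero.

\begin{Lem}\label{test}
Let $\chi\in\Irr(G)$.
\begin{enumerate}[(i)]
\item If $\sigma(\chi)\ne0$, then $\chi$ lies in $B_0(G)$.
\item We have $\chi\in\Irr_{p'}(B_0(G))$ if and only if $p\nmid\sigma(\chi)$. Hence every generalized character $\psi$ with $p\nmid\sigma(\psi)$ has a constituent in $\Irr_{p'}(B_0(G))$.
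\item If $\C_G(P)\le P$, then $\Irr_{p'}(B_0(G))=\Irr_{p'}(G)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Characters in different blocks are orthogonal on $G_\reg$ by \cite[Theorem~3.19]{Navarro}, which is (i). The integer $\sigma(\chi)/\chi(1)$ is the value of the central character of $\chi$ on the sum of the elements of $G_\reg$. If $\chi$ lies in $B_0(G)$, it is therefore congruent to $\sigma(1_G)\not\equiv0$ modulo $p$. This and (i) give (ii). Part (iii) follows from (ii) and \eqref{cong}.
\end{proof}

The following lemma replaces all extension arguments beyond a Sylow $p$-subgroup.

\begin{Lem}\label{divide}
Let $N=S^t\le G\le\Aut(N)$ with $S$ non-abelian simple. Put $\mathcal X=\Irr_{p'}(B_0(G))$ if $p$ divides $|S|$, and $\mathcal X=\Irr_{p'}(G)$ otherwise. If Proposition~\ref{simple} holds for $S$, then $\mathcal X$ contains two non-linear characters of different degrees.
\end{Lem}
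\begin{proof}
Let $\Gamma=\Aut(N)=\Aut(S)\wr\mathfrak S_t$, and let $P$ be a Sylow $p$-subgroup of $G$. Let $\theta\in\Irr(S)$ be admissible. The $\Gamma$-orbit of $\theta\times\dots\times\theta$ has $p'$-size, so $P$ fixes one of its members $\tau$. Since $N$ is perfect and $p\nmid\tau(1)$, the character $\tau$ extends to some $\hat\tau\in\Irr(NP)$ by \cite[Corollary~8.16]{Isaacs}. As $(NP)_\reg=(S_\reg)^t$, we have
\[\hat\tau^G(1)=|G:NP|\,\theta(1)^t,\qquad\sigma(\hat\tau^G)=|G:NP|\,\sigma(\theta)^t.\]
The first number is prime to $p$, and so is the second if $p$ divides $|S|$. By Lemma~\ref{test}, some $\chi\in\mathcal X$ lies over $\tau$. Note that $\theta(1)^t$ divides $\chi(1)$.

Suppose that all non-linear members of $\mathcal X$ have degree $d$, and take $\alpha,\beta,A,\tilde\beta$ from Proposition~\ref{simple}. The choice $\theta=\alpha$ shows that $\alpha(1)^t\mid d$. Now let $\tau$ and $\chi$ belong to $\theta=\beta$. The group $A^t$ is normal in $\Gamma$ and has an irreducible character of degree $\tilde\beta(1)^t$ over $\tau$. Since $A^t/N$ is abelian, all its irreducible characters over $\tau$ have this degree. The subgroup $M=G\cap A^t$ is normal in $A^t$ and in $G$. If $\mu\in\Irr(M)$ lies under $\chi$ and over $\tau$, it follows that $\mu(1)\mid\tilde\beta(1)^t$. Moreover, $\chi(1)/\mu(1)$ divides $|G:M|$ by \cite[Corollary~11.29]{Isaacs}, and $|G:M|$ divides $|\Gamma:A^t|$. With $c=\tilde\beta(1)|\Aut(S):A|$ we obtain
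\[\alpha(1)^t\mid d\mid c^t\,t!.\]
For every prime $\ell$, the $\ell$-adic valuation satisfies $v_\ell(t!)<t$, whence $v_\ell(\alpha(1))<v_\ell(c)+1$. Thus $\alpha(1)\mid c$, a contradiction.
\end{proof}

For completeness we include the argument of \cite[Section~2]{GRS} that bounds the $p$-length.

\begin{Lem}\label{length}
If $G$ is solvable and all non-linear characters in $\Irr_{p'}(G)$ have the same degree $d$, then $\Oo^{pp'pp'}(G)=1$.
\end{Lem}
\begin{proof}
Let $L=\Oo^{pp'}(G)$, $M=\Oo^p(L)$ and $V=\Oo^{p'}(M)$, and suppose that $V\ne1$. Passing to a quotient, we may assume that $V$ is minimal normal in $G$. Then $V$ is an abelian $p$-group, and $M=V\rtimes K$ for a $p'$-group $K$. Since $\Oo^p(M)=M$, the group $K$ does not centralize $V$. Hence $\C_V(K)=1$ and $[V,M]=V$. By the Frattini argument, $G=V\rtimes\N_G(K)$.

Choose $1\ne\lambda\in\Irr(V)$ fixed by a Sylow $p$-subgroup of $G$, and let $T$ be its stabilizer. Then $M\not\le T$, and $\lambda$ extends to a character $\hat\lambda$ of $T$, because $T$ splits over $V$. For each $\nu\in\Irr_{p'}(T/V)$, the character $(\hat\lambda\nu)^G$ is irreducible of $p'$-degree $|G:T|\nu(1)>1$. So $d=|G:T|$, and every such $\nu$ is linear.

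Let $\chi\in\Irr_{p'}(G/M)$. An irreducible constituent of $\chi_{TM}$ of $p'$-degree restricts to a member of $\Irr_{p'}(T/V)$, so it is linear. Therefore $\chi(1)\le|G:TM|<d$, and $\chi$ is linear. By Thompson's theorem, $G/M$ has a normal $p$-complement, that is, $L=M$. But then $V=\Oo^{p'}(L)=L=M$, contrary to $M\not\le T$.
\end{proof}

\begin{Thm}
Proposition~\ref{simple} implies Theorem~A.
\end{Thm}
\begin{proof}
Since $1_G$ lies in $B_0(G)$, all non-linear characters in $\Irr_{p'}(B_0(G))$ have the same degree. This property passes to quotients of $G$. If $X\cong S^t$ is a non-abelian chief factor of order divisible by $p$, then $G/\C_G(X)$ contradicts Lemma~\ref{divide}. So $G$ is $p$-solvable, and $\Irr(B_0(G))=\Irr(\bar G)$ for $\bar G=G/\Oo_{p'}(G)$ by \cite[Theorem~10.20]{Navarro}. The same argument, now with the second case of Lemma~\ref{divide}, shows that $\bar G$ has no non-abelian chief factor at all. Thus $\bar G$ is solvable. By Lemma~\ref{length}, $\Oo^{pp'p}(\bar G)$ is a $p'$-group. Hence so is $\Oo^{pp'p}(G)$, and $\Oo^{pp'pp'}(G)=1$.
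\end{proof}

\section{Alternating groups}

Let $S$ be alternating, sporadic or the Tits group. Then $|\Out(S)|\le2$, except that $|\Out(\mathfrak A_6)|=4$. So the stabilizer condition for admissibility is automatic, and every non-trivial irreducible character of $S$ has degree greater than $|\Out(S)|$. Small Sylow subgroups can be handled without naming any characters.

\begin{Lem}\label{small}
If $S$ is one of these groups and $p^3\nmid|S|$, then Proposition~\ref{simple} holds for $S$.
\end{Lem}
\begin{proof}
If $p\nmid|S|$, let $\mathcal Y=\Irr(S)$ and $1\ne x\in S$. Otherwise let $\mathcal Y=\Irr(B_0(S))$ and let $x\in S$ have order $p$. In a block of defect at most $2$ all characters have height zero \cite{BF}, so in both cases the admissible characters are the non-trivial members of $\mathcal Y$. Ordinary orthogonality, or block orthogonality \cite[Corollary~3.7]{Navarro}, gives
\[1+\sum_{\beta\text{ admissible}}\beta(1)\beta(x)=0.\]
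Hence admissible characters exist, and their degrees have greatest common divisor $1$. Fix an admissible $\alpha$. If \eqref{goal} failed for every admissible $\beta$, then $\alpha(1)$ would divide $|\Out(S)|$, which is impossible.
\end{proof}

\begin{Prop}\label{alt}
Proposition~\ref{simple} holds for $S=\mathfrak A_n$, $n\ge5$.
\end{Prop}
\begin{proof}
Write $n=m+a$ with $p\mid m$ and $0\le a<p$. By Lemma~\ref{small} we may assume that $m\ge3p\ge15$. Consider the following characters of $\mathfrak S_n$, whose degrees come from the hook length formula. (The last pair is the one used in \cite[Section~3]{GRSS}; for the others compare \cite[Section~3]{GRS}.)
\[\renewcommand{\arraystretch}{1.6}
\begin{array}{c|cccc}
&\lambda&\mu&\chi^\lambda(1)&\chi^\mu(1)/\chi^\lambda(1)\\\hline
a=0&(n-1,1)&(n-2,1^2)&n-1&\frac{n-2}{2}\\
a=1&(n-2,2)&(n-3,2,1)&\frac{n(n-3)}{2}&\frac{2(n-2)(n-4)}{3(n-3)}\\
a\ge2&(a,1^m)&(a,2,1^{m-2})&\prod_{i=1}^{a-1}\frac{m+i}{i}&\frac{n(a-1)(m-1)}{(n-1)a}
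\end{array}\]
Each partition has a rim hook of length $m$ whose removal leaves $(a)$. It therefore has the same $p$-core as $(n)$ and labels a character in $B_0(\mathfrak S_n)$ by \cite[6.1.21]{JK}. No numerator or denominator in the table is divisible by $p$, and the ratios exceed $4$. So irreducible constituents $\alpha$ of $(\chi^\mu)_S$ and $\beta$ of $(\chi^\lambda)_S$ are admissible, and $\alpha(1)\ge\chi^\mu(1)/2>2\beta(1)$. This gives \eqref{goal}.
\end{proof}

\section{Sporadic groups and groups of Lie type}

\begin{Prop}\label{sporadic}
Proposition~\ref{simple} holds if $S$ is sporadic or the Tits group.
\end{Prop}
\begin{proof}
By Lemma~\ref{small}, only the pairs $(S,p)$ in the following table remain. For each of them, the centralizer orders in \cite{Atlas} show that no non-trivial $p'$-element centralizes a Sylow $p$-subgroup. By Lemma~\ref{test}(iii), every non-trivial character in $\Irr_{p'}(S)$ is admissible. The table lists two $p'$-degrees from \cite{Atlas} with $\alpha(1)\nmid2\beta(1)$.
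\[\begin{array}{lcrr|lcrr}
S&p&\beta(1)&\alpha(1)&S&p&\beta(1)&\alpha(1)\\\hline
HS&5&22&77&Th&5&248&4123\\
McL&5&22&231&B&5&4371&1139374\\
Co_2,\ Co_3&5&23&253&M&5,7,13&196883&21296876\\
Co_1&5&276&299&He&7&51&153\\
Ru&5&378&406&O'N&7&10944&13376\\
HN&5&133&3344&Fi_{24}'&7&8671&249458\\
Ly&5&45694&48174&J_4&11&1333&299367
\end{array}\]
\end{proof}

Every remaining simple group has the form $S=\Oo^{r'}(G)$ with $G=\bG^F$, where $\bG$ is a simple algebraic group of adjoint type in characteristic $r$ and $F$ is a Steinberg endomorphism. Let $q=r^f$ be the usual parameter; for Suzuki and Ree groups, $q^2$ is an odd power of $r$. By \cite[Theorem~2.5.12]{GLS}, the group $G$ is normal in $\Aut(S)$, the quotient $G/S$ is an abelian $r'$-group, and $|\Aut(S):G|=fg$ with $g\mid6$. Here $g=1$ in type $A_1$ and in types $B_n$, $C_n$ with $n\ge3$. Suzuki and Ree groups aside, $f_r\le r^{f-1}$ and $g_r\le r$ give
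\begin{equation}\label{out}
|\Out(S)|_r\le q,\quad\text{with strict inequality if }g=1.
\end{equation}
For Suzuki and Ree groups $|\Out(S)|=2f<q^2$. So $|\Out(S)|_r<|S|_r$ in all cases.

Let $k$ be the $p$-part of $fg$, and let $q_0=q^{1/k}$. As $k$ is prime to $6$, we may write $F=F_0^k$, where $\bG^{F_0}$ is the group of the same type with parameter $q_0$. Then $G\langle F_0\rangle$ has $p'$-index in $\Aut(S)$. Call $\chi\in\Irr_{p'}(G)$ \emph{admissible} if it is non-linear, $F_0$-invariant and, in case $p$ divides $|S|$, lies in $B_0(G)$. The irreducible constituents of $\chi_S$ then form a $G\langle F_0\rangle$-orbit of $p'$-size, so they are admissible for $S$. Their degree has the same $r$-part as $\chi(1)$.

Let $(\bG^*,F_0^*)$ be dual to $(\bG,F_0)$, and put $F^*=(F_0^*)^k$ and $G^*=(\bG^*)^{F^*}$. Since $\bG^*$ is simply connected, its semisimple elements have connected centralizers \cite[Theorem~14.16]{MT}. The classes of semisimple elements $s\in G^*$ label the semisimple characters $\chi_s\in\Irr(G)$. We need three standard facts about them.
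\begin{enumerate}[(S1)]
\item We have $\chi_s(1)=|G^*:\C_{G^*}(s)|_{r'}$. Up to sign, $\chi_s$ is a linear combination with positive coefficients of Deligne--Lusztig characters $R_\bT^\bG(\theta)$, where each $\theta$ has the same order as $s$ \cite[Section~8.4]{Carter}.
\item The linear characters of $G$ are the $\chi_z$ with $z\in\Z(G^*)$, and $\chi_s\chi_z=\chi_{sz}$ \cite[Proposition~13.30]{DM}. Hence $(\chi_s)_S$ is irreducible unless $s$ is conjugate to $sz$ for some $1\ne z\in\Z(G^*)$.
\item If $F_0^*(s)=s$, then $\chi_s$ is $F_0$-invariant \cite[Section~2]{NTT}.
\end{enumerate}

We begin with the defining characteristic. Semisimple elements with eigenvalues of order $q_0\pm1$ are also used in \cite[Section~4]{GRS}. Taking them in a long root subgroup treats all types together.

\begin{Prop}\label{defining}
Proposition~\ref{simple} holds for $S$, with $A=G$, if $r=p$.
\end{Prop}
\begin{proof}
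A Sylow $p$-subgroup of $G$ contains its centralizer \cite[6.19]{CE}. By Lemma~\ref{test}(iii) and (S1)--(S3), the character $\chi_s$ is admissible whenever $s$ is non-central and fixed by $F_0^*$.

Let $\gamma$ be the highest root of $\bG^*$ with respect to an $F_0^*$-stable maximal torus in an $F_0^*$-stable Borel subgroup. The root subgroups for $\pm\gamma$ generate an $F_0^*$-stable subgroup $\bH\cong SL_2$. In $\bH^{F_0^*}\cong SL_2(q_0)$, let $s_0$ be the involution and let $s_\pm$ have order $q_0\pm1\ge4$. Since $k$ is odd, the centralizer of $s_\pm$ in $\bH^{F^*}\cong SL_2(q)$ has order $q\pm1$.

Each of these three elements $s$ is $\bH$-conjugate to some $\gamma^\vee(\zeta)$ with $\zeta\ne1$. As $\gamma$ is long, every root $\delta\ne\pm\gamma$ has $\langle\delta,\gamma^\vee\rangle\in\{0,\pm1\}$, and its root subgroup centralizes $\bH$ when the value is $0$. It follows that $\C_{\bG^*}(s)=\C_\bH(s)\bK$ with $\bK=\C_{\bG^*}(\bH)^\circ$, and that $s_0$ is central only when $\bG$ has rank one. The two factors are connected, commute and have finite intersection, so $|\C_{G^*}(s)|=|\C_\bH(s)^{F^*}||\bK^{F^*}|$. Therefore
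\[\chi_{s_\pm}(1)=(q\mp1)\,\chi_{s_0}(1).\]

Suppose that $s=s_\pm$ is conjugate to $sz$ with $1\ne z\in\Z(G^*)$. Conjugate elements of a maximal torus are conjugate under the Weyl group, so $\gamma^\vee(\zeta)z=\delta^\vee(\zeta)$ for a long root $\delta\ne\gamma$. Applying $\gamma$ gives $\zeta^2=\zeta^j$, where $j=\langle\gamma,\delta^\vee\rangle\in\{-2,-1,0,1\}$. This forces $\delta=-\gamma$, $\zeta^4=1$ and $z=s_0$. Hence $(\chi_{s_+})_S$ is always irreducible, and so is $(\chi_{s_-})_S$ if the rank exceeds one.

In rank one take $\alpha=(\chi_{s_+})_S$ and $\tilde\beta=\chi_{s_-}$. Then $\alpha(1)=q-1$ does not divide $(q+1)f$, because $q-1>2f$. In higher rank take $\tilde\beta=\chi_{s_0}$. The least common multiple of $q-1$ and $q+1$ is $(q^2-1)/2\ge12f>fg$, so one of these two numbers does not divide $fg$. Thus one of the characters $(\chi_{s_\pm})_S$ serves as $\alpha$. In both cases $\beta$ is any irreducible constituent of $\tilde\beta_S$.
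\end{proof}

From now on $r\ne p$. Our first aim is an admissible character whose degree has a large $r$-part. The Steinberg character $\St$ would do, but it need not lie in the principal block. Brough, Liu and Paolini~\cite{BLP} determined when it does, also by means of its values on the centralizer of a Sylow subgroup. We need only an easy case.

\begin{Lem}\label{steinberg}
If $p\mid q^2-1$, then $\St$ lies in $B_0(G)$.
\end{Lem}
\begin{proof}
Choose an $F$-stable maximal torus $\bT$ for which the Sylow $p$-subgroup $Y$ of $\bT^F$ is as large as possible, and let $\mathbf C=\C_\bG(Y)^\circ$. Every $p$-element of $\mathbf C^F$ lies in an $F$-stable maximal torus of $\mathbf C$. That torus contains $Y$, so the element lies in $Y\le\Z(\mathbf C)$. If $\mathbf C\ne\bT$, then $\mathbf C^F$ contains a group of Lie type of rank one whose parameter is a power of $q$. Its order is divisible by $p$ and its centre has order at most $3$, a contradiction. Hence $\mathbf C=\bT$.

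For an $F$-stable connected reductive subgroup $\bH$, write $\rho_\bH=\epsilon_\bH\St_{\bH^F}$, where $\epsilon_\bH=\pm1$ is the usual sign. By \cite[Theorem~6.5.9]{Carter}, $\rho_\bH(x)=\rho_{\C_\bH(x)^\circ}(1)$ if $x$ is semisimple, and $\rho_\bH(x)=0$ otherwise.

Let $P\ge Y$ be a Sylow $p$-subgroup of $G$, and let $x\in\C_G(P)_\reg$. Suppose that $\bH$ contains $\bT$ and $x$. Take $y\in Y$ and put $\bK=\C_\bH(y)^\circ$. Since $\C_\bH(y)/\bK$ is a $p$-group \cite[Proposition~14.20]{MT}, the group $\bK$ again contains $\bT$ and $x$, and
\[\rho_\bH(x)\equiv\rho_\bH(xy)=\rho_\bK(x)\pmod p.\]
Running through the elements of $Y$, we pass from $\bG$ to $\bT$ and find that $\St(x)\equiv\epsilon_\bG\epsilon_\bT\pmod p$. By \eqref{cong}, $\sigma(\St)\equiv\pm|\C_G(P)_\reg|\not\equiv0\pmod p$, and Lemma~\ref{test} applies.
\end{proof}

Call $G$ \emph{small} if it is one of $B_2$, $G_2$, ${}^3D_4$, $F_4$, ${}^2B_2$, ${}^2G_2$, ${}^2F_4$. If $G$ is not small, the degree of a unipotent character $\chi$ has the form $q^a\Phi(q)/n_\chi$, where $\Phi$ is a product of cyclotomic polynomials and $n_\chi$ is a positive integer \cite[Sections~13.8 and~13.9]{Carter}.

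\begin{Lem}\label{rpart}
If $G$ is not small and $a\ge2$, then $\chi(1)_r>|\Out(S)|_r$.
\end{Lem}
\begin{proof}
Let $r^c$ be the $r$-part of $n_\chi$, so that $\chi(1)_r\ge q^{a-c}$. By \eqref{out} it suffices to show that $a\ge c+2$, or that $a\ge c+1$ in types $B$ and $C$. We may assume that $c\ge1$, which excludes type $A$. In type $E$, the tables in \cite{Carter} show that $a\ge3$ and $n_\chi\mid6$, or else $a=16$ and $n_\chi\mid120$. This is enough.

In types $B$, $C$ and $D$ we have $r=2$, and $\chi$ is labelled by a symbol. Let $z_1\le\dots\le z_m$ be its entries. Each value occurs at most twice; let $u$ be the number of values that occur once. The degree formula gives $u=2c+1$ in types $B$ and $C$, $u=2c+2$ in type $D$, and
\[a=\sum_{i=1}^m(m-i)\bigl(z_i-\lfloor(i-1)/2\rfloor\bigr).\]
All summands are non-negative. If $z_i$ is the $j$-th unrepeated entry and $j\ge2$, then $i-1\le2z_i-1$ and $m-i\ge u-j$, so the $i$-th summand is at least $u-j$. Hence $a\ge\binom{u-1}{2}$. This gives $a\ge c(2c+1)\ge c+2$ in type $D$, and $a\ge\max\{2,c(2c-1)\}\ge c+1$ in types $B$ and $C$.
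\end{proof}

\begin{Lem}\label{unipotent}
There is an admissible $\chi\in\Irr(G)$ with $\chi(1)_r>|\Out(S)|_r$.
\end{Lem}
\begin{proof}
Let $(W,I)$ be the Coxeter system of the $BN$-pair of $G$. Let $Q_K$, for $K\subseteq I$, be the standard parabolic subgroups, chosen to be $F_0$-stable. Since $F_0$ fixes every double coset of $Q_\emptyset$, it acts trivially on the Hecke algebra and fixes every irreducible constituent of $(1_{Q_\emptyset})^G$. If $p\nmid|S|$ or $p\mid q^2-1$, we may therefore take $\chi=\St$, by Lemma~\ref{steinberg}. Assume that neither holds.

Choose $J\subseteq I$ minimal such that $p\nmid|G:Q_J|$, and put
\[\psi=\sum_{K\subseteq J}(-1)^{|K|}(1_{Q_K})^G.\]
By \eqref{ind} and the minimality of $J$,
\[\sigma(\psi)\equiv\pm|G:Q_J|\,\sigma(1_{Q_J})\not\equiv0\pmod p.\]
So $\psi$ has an irreducible constituent $\chi\in\Irr_{p'}(B_0(G))$, and $\chi$ is $F_0$-invariant. It remains to bound $\chi(1)_r$ from below; this will also show that $\chi$ is non-linear.

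If $G$ is small, the index of every proper parabolic subgroup is divisible by
\[q^2+1,\quad q^4+q^2+1,\quad q^8+q^4+1,\quad\tfrac{(q^{12}-1)(q^4+1)}{q^2-1},\quad q^4+1,\quad q^6+1,\quad(q^6+1)(q^{12}+1),\]
in the order in which the small groups were listed. Every prime divisor of $|G|$ not dividing $r(q^2-1)$ divides this number. Hence $J=I$ and $\chi=\psi=\St$, as required.

Now suppose that $G$ is not small. Let $q^{N_K}$ be the $r$-part of the order of a Levi subgroup of $Q_K$. If $N_J\le1$, then $|Q_J|_{r'}$ is a product of factors $q\pm1$, contrary to our assumption on $p$. So $N_J\ge2$. The irreducible constituents of $(1_{Q_\emptyset})^G$ are unipotent characters $\chi_\varphi$ labelled by $\varphi\in\Irr(W)$. Their degrees are $D_\varphi(q)$ for polynomials $D_\varphi$ that do not depend on $q$, and
\[[\chi_\varphi,(1_{Q_K})^G]=[\varphi,(1_{W_K})^W],\qquad D_\varphi(X)=X^{N_I}D_{\varphi\varepsilon}(X^{-1}),\]
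where $\varepsilon$ is the sign character of $W$ \cite[\S\S68 and~71]{CR}. Write $\chi=\chi_\varphi$. Solomon's formula $\sum_{K\subseteq J}(-1)^{|K|}(1_{W_K})^{W_J}=\varepsilon_{W_J}$ gives
\[0\ne[\chi,\psi]=[\varphi,(\varepsilon_{W_J})^W]=[\varphi\varepsilon,(1_{W_J})^W].\]
Hence $D_{\varphi\varepsilon}(q)\le|G:Q_J|$ for the groups of this type with any parameter $q$. The right-hand side is a polynomial in $q$ of degree $N_I-N_J$. Thus $\deg D_{\varphi\varepsilon}\le N_I-N_J$, and $X^{N_J}$ divides $D_\varphi$. Lemma~\ref{rpart} completes the proof.
\end{proof}

The second character will almost always be semisimple. Hiss~\cite{Hiss} showed that $\chi_s$ lies in the principal block when $s$ is a $p$-element. This also follows at once from Lemma~\ref{test}, as we shall see.

\begin{Prop}\label{cross}
Proposition~\ref{simple} holds for $S$ if $r\ne p$.
\end{Prop}
\begin{proof}
Whether an element of $G$ is $p$-regular depends only on its semisimple part. On class functions that depend only on the semisimple part, Lusztig restriction is ordinary restriction \cite[Corollary~12.7]{DM}. By adjunction, every character $\theta$ of $\bL^F$, for an $F$-stable Levi subgroup $\bL$, satisfies
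\begin{equation}\label{lusztig}
\sigma(R_\bL^\bG(\theta))=|G:\bL^F|\,\sigma(\theta).
\end{equation}

\textbf{Case 1:} $p\nmid|\Z(G^*)|$.\\
By Lemma~\ref{unipotent}, condition \eqref{goal} holds as soon as $G$ has an admissible character of $r'$-degree. If $p\nmid|S|$, take $\chi_s$ for any non-central semisimple element $s$ of $(\bG^*)^{F_0^*}$.

Suppose that $p$ divides $|S|$. A Sylow $p$-subgroup of $G^*\rtimes\langle F_0^*\rangle$ containing $F_0^*$ has a central element $s\ne1$ in $G^*$. This $s$ is fixed by $F_0^*$, is not central in $G^*$, and has a centralizer of $p'$-index. By (S1)--(S3), $\chi_s$ is non-linear, $F_0$-invariant and of degree prime to $pr$. A character $\theta$ of $p$-power order of a torus $\bT^F$ has $\sigma(\theta)=|\bT^F|_{p'}>0$. So (S1) and \eqref{lusztig} give $\sigma(\chi_s)\ne0$, and $\chi_s$ lies in $B_0(G)$ by Lemma~\ref{test}(i).

\textbf{Case 2:} $p$ divides $|\Z(G^*)|$.\\
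Since $p\ge5$, we have $G=PGL_n(q)$ with $\epsilon=1$ or $G=PGU_n(q)$ with $\epsilon=-1$, where $p$ divides $n$ and $q-\epsilon$. Let $\bL$ be an $F_0$-stable Levi subgroup of type $GL_{n-1}\times GL_1$. Then $R_\bL^\bG(1)=1_G\pm\chi$, where $\chi$ is the unipotent character of degree $q(q^{n-1}-\epsilon^{n-1})/(q-\epsilon)$. In particular, $\chi$ is $F_0$-invariant. Since $p$ divides $|G:\bL^F|_{r'}=(q^n-\epsilon^n)/(q-\epsilon)$, equation \eqref{lusztig} gives $\sigma(\chi)\equiv\mp\sigma(1_G)\not\equiv0\pmod p$. So $\chi$ is admissible, and so is $\St$ by Lemma~\ref{steinberg}. By \eqref{out},
\[\St(1)=q^{n(n-1)/2}>q^2\ge\chi(1)_r\,|\Out(S)|_r.\]
Hence \eqref{goal} holds for $\alpha=\St_S$ and an irreducible constituent $\beta$ of $\chi_S$.
\end{proof}

By the classification of finite simple groups, Propositions~\ref{alt}, \ref{sporadic}, \ref{defining} and~\ref{cross} cover every $S$. This establishes Proposition~\ref{simple}, and with it Theorem~A.

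\end{document}
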